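# Associativity of simple heads and extended $T$-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naoi proved that, under two conditions on the invariant $\mathfrak d$, heads of tensor products of affine cuspidal modules fit into a short exact sequence of $T$-system type. He deduced the extended $T$-systems for the snake modules of any strong duality datum of type $A$. We give shorter proofs of both results, based on one elementary criterion for the associativity of taking heads. The first result is obtained for every unmixed sequence of root modules satisfying the same two conditions.

## 1. Introduction

Let $\mathscr C_{\mathfrak g}$ be the category of finite-dimensional integrable modules over a quantum affine algebra $U_q'(\mathfrak g)$. Its Kirillov–Reshetikhin modules satisfy the $T$-systems [Nak, H]. In types $A_n^{(1)}$ and $B_n^{(1)}$, Mukhin and Young used $q$-characters to extend these relations to prime snake modules [MY].

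Kashiwara, Kim, Oh and Park proved $T$-systems for the affine cuspidal modules of any strong duality datum, using invariants of $R$-matrices [KKOP3]. Naoi adapted their argument to obtain a more general exact sequence [N, Theorem A], which Oh and Scrimshaw have since applied in other types [OS, Appendix B]. The proof in [N] is the only one we know of. We prove the result in the following stronger form. Here $\mathscr D$ is the right dual and $M\,\Delta\,N$ is the socle of $M\otimes N$.

**Theorem A** (Theorem 3.3.1). *Let $L_1,\dots,L_p$ $(p\ge2)$ be real simple modules in $\mathscr C_{\mathfrak g}$ with $\mathfrak d(\mathscr DL_a,L_b)=\delta_{a,b}$ for $a\le b$. Put $M[a,b]=\operatorname{hd}(L_a\otimes\cdots\otimes L_b)$. Suppose that, for all $a<b$,*

$$\text{(a)}\ \ \mathfrak d(L_a,M[a+1,b])=1,\qquad \text{(b)}\ \ \mathfrak d(M[a,b-1],L_b)=1 .$$

*Then there is an exact sequence, with simple first and third terms,*

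$$0\to \operatorname{hd}\Big(\bigotimes_{a=1}^{p-1}(L_a\,\Delta\,L_{a+1})\Big)\to M[1,p-1]\otimes M[2,p]\to M[1,p]\otimes M[2,p-1]\to0 .$$

Naoi's theorem is the case $L_a=S_{k_a}$, where the $S_k$ are affine cuspidal modules and $k_1<\dots<k_p$. We also reprove the two applications for which it was designed, [N, Theorems 6.2.4 and 7.2.6]. The notation is recalled in Section 4.

**Theorem B.** *Fix a strong duality datum of type $A$ and an untwisted or twisted height function. Let $\mathbf P$ be a snake of length $p$.*

1. *The snake module $\mathbb S(\mathbf P)$ is real.*
2. *If $\mathbf P$ is prime, so is $\mathbb S(\mathbf P)$.*
3. *If $\mathbf P$ is prime and $p\ge2$, there is an exact sequence, with simple first and third terms,*

$$0\to\mathbb S(\mathbf Q)\otimes\mathbb S(\mathbf R)\to\mathbb S(\mathbf P_{[1,p-1]})\otimes\mathbb S(\mathbf P_{[2,p]})\to\mathbb S(\mathbf P)\otimes\mathbb S(\mathbf P_{[2,p-1]})\to0 .$$

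Our main tool is Lemma 3.1.1. Write $X\nabla Y=\operatorname{hd}(X\otimes Y)$, and let $X,Z$ be commuting real simple modules with $\mathfrak d(X,Y)=\mathfrak d(Y,Z)=1$. The lemma says that $X\nabla(Y\nabla Z)\cong(X\nabla Y)\nabla Z$ holds exactly when $X$ does not commute with $Y\nabla Z$. Its proof takes a few lines.

For Theorem A we keep the plan of [KKOP3] and [N], which is to compute the head and the socle of the middle term by induction. The lemma turns the inductive step into a rebracketing. It also replaces the unitriangularity of PBW bases, which is why the $L_a$ need not be cuspidal. We make no computation with the invariant $\Lambda$, and we do not use the technical results [KKOP3, Proposition 2.25, Lemma 4.26].

For Theorem B, Naoi verifies (a) and (b) with Reineke's algorithm for crystals. In the twisted case he also follows Lusztig parameters through a long sequence of braid moves. We need neither step. In the untwisted case we cut a segment in two and apply the same lemma. In the twisted case we write each snake module as the head of a product of cuspidal modules from the middle row (the spin modules, in type $B$). In exchange we use the classical denominator formulas and Dorey's rule for a pair of fundamental modules, which the proofs in [N] do not require.

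Section 2 lists the general results that we quote, and Section 3 proves Theorem A. Section 4 recalls snake modules. Sections 5 and 6 prove Theorem B in the untwisted and twisted cases.

## 2. Preliminaries on quantum affine algebras

### 2.1. Simple heads and the invariant $\mathfrak d$

The affine type of $\mathfrak g$ is arbitrary, and the base field is the algebraic closure of $\mathbb C(q)$. The category $\mathscr C_{\mathfrak g}$ is rigid, with unit $\mathbf 1$ and duals $\mathscr D^{\pm1}$. A simple module $M$ is *real* if $M\otimes M$ is simple. It is *prime* if it is not a tensor product of two nontrivial modules. Indexed tensor products are ordered from left to right, and an empty product is $\mathbf 1$.

For simple $M,N$, let $d_{M,N}(z)$ be the denominator of the normalized $R$-matrix, and let $\mathfrak d(M,N)$ be the order of vanishing of $d_{M,N}(z)d_{N,M}(z)$ at $z=1$. We say that $M$ and $N$ *commute* if $\mathfrak d(M,N)=0$.

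**Proposition 2.1.1** ([KKOP1, Lemmas 3.7, 3.10, Proposition 4.2]). *For simple $M,N$ we have $\mathfrak d(M,N)=\mathfrak d(N,M)=\mathfrak d(\mathscr DM,\mathscr DN)$. If $X,Y$ are simple and $M$ is a simple subquotient of $X\otimes Y$, then*

$$\mathfrak d(M,N)\le\mathfrak d(X,N)+\mathfrak d(Y,N),$$

*with equality if $X\otimes Y$ is simple.*

We use this proposition without further mention. The same goes for the fact that a nonzero quotient of a module with simple head has the same head.

**Proposition 2.1.2.** *Let $M,N$ be simple modules, at least one of them real.*

1. *$M\nabla N$ is simple and isomorphic to $N\,\Delta\,M$. The following are equivalent: $M$ and $N$ commute; $M\otimes N$ is simple; $M\nabla N\cong N\nabla M$.*
2. *If $M$ is real, the maps $N\mapsto M\nabla N$ and $N\mapsto N\nabla M$ are bijections on isomorphism classes of simple modules. Their inverses are $N\mapsto N\nabla\mathscr DM$ and $N\mapsto\mathscr D^{-1}M\nabla N$. In particular $M\nabla\mathscr DM\cong\mathbf 1$.*
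3. *If $\mathfrak d(M,N)=1$, there is an exact sequence $0\to N\nabla M\to M\otimes N\to M\nabla N\to0$.*
4. *If both are real and $\mathfrak d(M,N)\le1$, then $M\nabla N$ is real and commutes with $M$ and $N$.*

For (1) and (2) see [KKKO, Section 3] and [KKOP1, Corollary 3.17]. Part (3) is [KKOP1, Proposition 4.7]. For (4) see [KKOP3, Lemma 2.22] and [KKOP2, Proposition 2.17].

A sequence $(L_1,\dots,L_p)$ of real simple modules is *unmixed* if $\mathfrak d(\mathscr DL_a,L_b)=0$ for all $a<b$.

**Proposition 2.1.3** ([KKKO, Section 3], [KKOP1, Lemmas 4.15, 4.17], [KKOP2, Lemma 5.3]).

1. *If $Y$ is simple and $U\to Y\otimes Z$, $X\otimes Y\to W$ are nonzero, then the composite $X\otimes U\to X\otimes Y\otimes Z\to W\otimes Z$ is nonzero. The same holds with all tensor products reversed.*
2. *If $X,Y,Z$ are real simple and $\mathfrak d(\mathscr DX,Z)=0$, then $X\otimes Y\otimes Z$ has a simple head. Hence $X\nabla(Y\nabla Z)\cong(X\nabla Y)\nabla Z$.*
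3. *If $(L_1,\dots,L_p)$ is unmixed, the head of $L_1\otimes\cdots\otimes L_p$ is simple and isomorphic to the socle of $L_p\otimes\cdots\otimes L_1$. Hence its image under $\mathscr D^{\pm1}$ is $\operatorname{hd}(\mathscr D^{\pm1}L_1\otimes\cdots\otimes\mathscr D^{\pm1}L_p)$.*

Both forms of (1) follow from rigidity: in the first, the adjoint map $U\otimes\mathscr DZ\to Y$ is nonzero, hence surjective.

These propositions are unchanged if we reverse all tensor products and exchange $\mathscr D$ with $\mathscr D^{-1}$. So every argument based on them has a valid *mirror image*.

### 2.2. Strong duality data

Let $(a_{ij})$ be a Cartan matrix of type $ADE$. A *root module* is a real simple module $L$ with $\mathfrak d(L,\mathscr D^kL)=\delta_{k,1}+\delta_{k,-1}$ for all $k$. A *strong duality datum* is a family $\mathcal D=\{\mathsf L_i\}$ of root modules with $\mathfrak d(\mathsf L_i,\mathscr D^k\mathsf L_j)=-\delta_{k,0}a_{ij}$ for $i\ne j$. It defines a functor $\mathcal F_{\mathcal D}$ from finite-dimensional graded modules over the symmetric quiver Hecke algebra to $\mathscr C_{\mathfrak g}$.

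Let $\mathbf i$ be a reduced word of the longest Weyl group element, of length $\ell$. The *affine cuspidal modules* $S_k=S_k^{\mathcal D,\mathbf i}$ are defined as follows, in the convention of [N]. For $1\le k\le\ell$, the module $S_k$ is the image under $\mathcal F_{\mathcal D}$ of the simple module corresponding to the $k$-th dual root vector of $\mathbf i$. The others are determined by $S_{k-\ell}=\mathscr DS_k$.

**Proposition 2.2.1** ([KKOP2, Section 4, Propositions 5.7, 5.9, 5.10]).

1. *Each $S_k$ is real simple, and $\mathfrak d(\mathscr DS_k,S_l)=\delta_{k,l}$ for $k\le l$.*
2. *$\mathcal F_{\mathcal D}$ is exact and monoidal. It sends simple modules to simple modules, injectively up to grading shift, and it preserves $\mathfrak d$.*
3. *For $c\in\mathbb Z$, there is a strong duality datum $\mathcal D'$ of the same type with $S_{k+c}^{\mathcal D,\mathbf i}\cong S_k^{\mathcal D',\mathbf i'}$ for all $k$. The reduced word $\mathbf i'$ depends only on $\mathbf i$ and $c$.*

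Part (1) shows that Theorem A contains [N, Theorem A]. Parts (2) and (3) are used only in Subsection 4.2.

## 3. Associativity, reality, and short exact sequences

### 3.1. Two lemmas on triples

**Lemma 3.1.1.** *Let $X,Z$ be commuting real simple modules, and let $Y$ be simple with $\mathfrak d(X,Y)=\mathfrak d(Y,Z)=1$. The following are equivalent:*

1. *$X$ commutes with $Y\nabla Z$;*
2. *$Z$ commutes with $X\nabla Y$;*
3. *$X\nabla(Y\nabla Z)\not\cong(X\nabla Y)\nabla Z$.*

*Proof.* All references are to Proposition 2.1.2. By (3), $X\otimes Y\otimes Z$ is an extension of $(X\nabla Y)\otimes Z$ by $(Y\nabla X)\otimes Z$. So its simple quotient $X\nabla(Y\nabla Z)$ is isomorphic to one of

$$(X\nabla Y)\nabla Z,\qquad (Y\nabla X)\nabla Z .$$

These two modules are not isomorphic, by (1) and (2). Since $X\otimes Z\cong Z\otimes X$ is real simple by (4), the second one is

$$(Y\nabla X)\nabla Z\cong Y\nabla(X\otimes Z)\cong(Y\nabla Z)\nabla X .$$

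Thus the third condition says that $X\nabla(Y\nabla Z)\cong(Y\nabla Z)\nabla X$, which is the first condition. The mirror argument shows that the third condition is equivalent to the second. ∎

One instance of the equivalence of the first two conditions is Claim 2 in the proof of [N, Lemma 4.2.4], obtained there by computing with $\Lambda$ and normal sequences. The lemma also resembles the rule for commuting $\tilde f_i$ with $\tilde f_j^*$ in the crystal $B(\infty)$ [KS].

**Lemma 3.1.2.** *Let $X,Y,Z$ be real simple modules with $\mathfrak d(\mathscr DX,Z)=0$.*

1. *$\mathfrak d(X,Y)\le\mathfrak d(X,Y\nabla Z)$ and $\mathfrak d(Y,Z)\le\mathfrak d(X\nabla Y,Z)$.*
2. *If $\mathfrak d(Y,Z)=\mathfrak d(X\nabla Y,Z)=1$, then $Z\nabla(X\nabla Y)\cong X\nabla(Z\nabla Y)$.*
3. *If $\mathfrak d(X,Y)=\mathfrak d(X,Y\nabla Z)=1$, then $(Y\nabla Z)\nabla X\cong(Y\nabla X)\nabla Z$.*

*Proof.* Part (1) follows from $Y\cong\mathscr D^{-1}Z\nabla(Y\nabla Z)\cong(X\nabla Y)\nabla\mathscr DX$.

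For (2), the composite

$$X\otimes(Z\nabla Y)\hookrightarrow X\otimes Y\otimes Z\twoheadrightarrow(X\nabla Y)\otimes Z$$

is nonzero by Proposition 2.1.3(1). If it were surjective, Proposition 2.1.3(2) would give $X\nabla(Z\nabla Y)\cong X\nabla(Y\nabla Z)$. Cancelling $X$ would then contradict $\mathfrak d(Y,Z)=1$. The target has length two, so the image is its socle $Z\nabla(X\nabla Y)$. This proves (2), and (3) is its mirror image. ∎

The argument for (1) appears in [N, Lemma 3.2.5]. Part (2) corresponds to Claim 1 in the proof of [N, Lemma 4.2.4], which is deduced there from [KKOP3, Lemma 4.26].

### 3.2. Reality and primeness

For an unmixed sequence $(L_1,\dots,L_p)$, put $M[a,b]=\operatorname{hd}(L_a\otimes\cdots\otimes L_b)$. Call the sequence *admissible* if

$$\mathfrak d(L_a,M[a+1,b])\le1\quad\text{and}\quad\mathfrak d(M[a,b-1],L_b)\le1\qquad(a<b).$$

Call it *linked* if equality always holds and $\mathfrak d(\mathscr DL_a,L_a)=1$ for all $a$. The hypothesis of Theorem A says that the sequence is linked.

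**Lemma 3.2.1** (cf. [N, Proposition 4.1.3]). *Let $(L_1,\dots,L_p)$ be admissible.*

1. *$M[a,b]$ is real and commutes with $M[a',b']$ whenever $a\le a'\le b'\le b$.*
2. *If all the numbers $\mathfrak d(\mathscr DL_a,L_a)$ and $\mathfrak d(L_a,L_{a+1})$ equal $1$, the sequence is linked.*

*Proof.* Reality follows from Proposition 2.1.2(4) by induction on $b-a$. Part (2) then follows from Lemma 3.1.2(1).

It remains to show that $Y=L_c$ commutes with $M=M[a,b]$ for $a\le c\le b$. Put $X=M[a,c-1]$ and $Z=M[c+1,b]$. The module $X\otimes(Y\otimes Y)\otimes Z$ has a simple head by Proposition 2.1.3(2). By Proposition 2.1.2(4), $Y$ commutes with $X\nabla Y$ and $Y\nabla Z$. So this module has the quotients

$$Y\otimes(X\nabla Y)\otimes Z\twoheadrightarrow Y\otimes M,\qquad X\otimes(Y\nabla Z)\otimes Y\twoheadrightarrow M\otimes Y .$$

Hence $Y\nabla M\cong M\nabla Y$, as required. ∎

The next proposition is needed only for Theorem B(2). Its proof is Naoi's [N, Proposition 4.1.1].

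**Proposition 3.2.2.** *If $(L_1,\dots,L_p)$ is linked, then $M[1,p]$ is prime.*

*Proof.* Suppose that $M[1,p]\cong X\otimes Y$. The nonzero $R$-matrix gives $X\otimes Y\cong Y\otimes X$, so $X$ and $Y$ are real and commute. Put $E=\mathscr D^{-1}L_p$. Since $\mathfrak d(E,M[1,p])\le1$, we may assume that $E$ commutes with $X$. Then

$$M[1,p-1]\cong E\nabla M[1,p]\cong X\otimes(E\nabla Y).$$

For $p=1$ this forces $X\cong\mathbf 1$. For $p>1$, induction gives $X\cong\mathbf 1$ or $E\nabla Y\cong\mathbf 1$. In the second case $X\cong M[1,p-1]$ and $Y\cong L_p$, and these do not commute. ∎

### 3.3. The short exact sequence

Let $(L_1,\dots,L_p)$ be linked, with $p\ge2$. Put $K_a=L_a\,\Delta\,L_{a+1}\cong L_{a+1}\nabla L_a$, which is real by Proposition 2.1.2(4).

**Theorem 3.3.1.** *There is an exact sequence, with simple first and third terms,*

$$0\to\operatorname{hd}(K_1\otimes\cdots\otimes K_{p-1})\to M[1,p-1]\otimes M[2,p]\to M[1,p]\otimes M[2,p-1]\to0 .$$

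*Proof.* Apply Lemma 3.1.1 to $(L_{a+1},L_a,\mathscr DL_a)$. Its first condition holds because $L_a\nabla\mathscr DL_a\cong\mathbf 1$. So $\mathscr DL_a$ commutes with $K_a$. Together with unmixedness, this gives

$$\mathfrak d(\mathscr DL_c,K_a)=0\qquad(c\le a).\tag{3.3.1}$$

Hence $(K_1,\dots,K_{p-1})$ is unmixed, and $H_r=\operatorname{hd}(K_1\otimes\cdots\otimes K_{r-1})$ is simple for $r\le p$.

Write $L=L_p$, $M^-=M[1,p-1]$, $M^+=M[2,p]$ and $C=M[2,p-1]$. By Lemma 3.2.1 these are real, and $C$ commutes with $M^-$ and $M[1,p]$. Thus $M^-\otimes C\otimes L\cong C\otimes M^-\otimes L$ has a simple head. It maps onto $M^-\otimes M^+$ and onto the simple module $C\otimes M[1,p]$. Therefore

$$M^-\nabla M^+\cong M[1,p]\otimes C .$$

By Proposition 2.1.2(3), it remains to prove

$$\mathfrak d(M^+,M^-)=1\quad\text{and}\quad M^+\nabla M^-\cong H_p .\tag{3.3.2}$$

We use induction on $p$, the case $p=2$ being clear. Let $p\ge3$, and put $C'=M[1,p-2]$ and $K=K_{p-1}$. The induction hypothesis says that $\mathfrak d(C,C')=1$ and $C\nabla C'\cong H_{p-1}$. Lemma 3.1.2(2), applied to $(C',L_{p-1},L)$, gives

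$$L\nabla M^-\cong C'\nabla K .$$

By (3.3.1) we have $\mathfrak d(\mathscr DC,K)=0$. So Lemma 3.1.2(1) gives $\mathfrak d(C,C'\nabla K)\ge\mathfrak d(C,C')=1$.

The first condition of Lemma 3.1.1 therefore fails for the triple $(C,L,M^-)$, and so do the other two. The failure of the second gives

$$0<\mathfrak d(M^+,M^-)\le\mathfrak d(C,M^-)+\mathfrak d(L,M^-)=1 .$$

The failure of the third, followed by Proposition 2.1.3(2), gives

$$M^+\nabla M^-\cong C\nabla(L\nabla M^-)\cong C\nabla(C'\nabla K)\cong(C\nabla C')\nabla K\cong H_p .$$

This proves (3.3.2). ∎

Theorem A is now proved. To identify its first term for snakes, we use a step from the proof of [N, Theorem 6.2.4].

**Lemma 3.3.2.** *Suppose that $K_s\cong Q_s\otimes R_s$ for $1\le s<p$. Suppose that $Q_s$, $R_s$ and*

$$\mathbb Q_s=\operatorname{hd}(Q_s\otimes\cdots\otimes Q_{p-1}),\qquad \mathbb R_s=\operatorname{hd}(R_s\otimes\cdots\otimes R_{p-1})$$

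*are all real simple. If $\mathfrak d(Q_s,\mathbb R_{s+1})=\mathfrak d(R_s,\mathbb Q_{s+1})=0$ for $s\le p-2$, then $\operatorname{hd}(K_1\otimes\cdots\otimes K_{p-1})\cong\mathbb Q_1\otimes\mathbb R_1$.*

*Proof.* Assume, by descending induction, that the simple module $\operatorname{hd}(K_{s+1}\otimes\cdots\otimes K_{p-1})$ is $\mathbb Q_{s+1}\otimes\mathbb R_{s+1}$. Each of $Q_s,\mathbb Q_{s+1}$ then commutes with each of $R_s,\mathbb R_{s+1}$. So $\mathbb Q_s\otimes\mathbb R_s$ is simple. It is a quotient of

$$Q_s\otimes\mathbb Q_{s+1}\otimes R_s\otimes\mathbb R_{s+1}\cong K_s\otimes\mathbb Q_{s+1}\otimes\mathbb R_{s+1},$$

and hence it is the head of $K_s\otimes\cdots\otimes K_{p-1}$. ∎

## 4. Snake modules for strong duality data of type $A$

### 4.1. Quivers and snakes

Let $\mathcal D$ be of type $A_n$. We recall the definitions of [N, Section 5], which follow [FO] and [MY], in coordinates suited to our proofs.

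- In the *untwisted case*, put $h=n+1$ and $\Theta_i=i$. A height function is a sequence $\xi_1,\dots,\xi_n$ of integers with consecutive differences $\pm1$.
- In the *twisted case*, $n=2m-1$ with $m\ge2$. Put $h=n$, and let $\Theta_i$ be $i$, $h/2$ or $i-1$ according as $i<m$, $i=m$ or $i>m$. A height function is a sequence $(\xi_i)_{i\ne m}$ of integers with consecutive differences $\pm1$, together with $\xi_m=\min(\xi_{m-1},\xi_{m+1})\pm\frac12$.

Adding an integer to $\xi$ only shifts the labels, so we assume that $\xi_1$ is odd. The vertices of the repetition quiver are then the pairs $(i,k)$ with $k\in\Theta_i+2\mathbb Z$, except that $k\in\frac12+\mathbb Z$ in row $m$ of the twisted case. The arrows are $(i,k)\to(j,k+|\Theta_i-\Theta_j|)$ for $|i-j|=1$. Put $\mathscr D(i,k)=(n+1-i,k-h)$.

List the vertices with $\xi_i\le k\le n-1+\xi_{n+1-i}$ compatibly with the arrows, as $(i_1,k_1),\dots,(i_\ell,k_\ell)$. Then $\mathbf i=(i_1,\dots,i_\ell)$ is a reduced word of the longest element [FO, Section 3]. Set $S_{i_r,k_r}=S_r^{\mathcal D,\mathbf i}$, and extend by $S_{\mathscr DP}=\mathscr DS_P$. The resulting numbering of all vertices by $\mathbb Z$ increases along arrows. For a sequence $\mathbf P=(P_1,\dots,P_p)$ of vertices, put

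$$\mathbb S(\mathbf P)=\operatorname{hd}(S_{P_1}\otimes\cdots\otimes S_{P_p}),\qquad \mathbf P_{[r,s]}=(P_r,\dots,P_s).$$

We write $\langle a,b\rangle$ for the vertex $(i,k)$ with

$$b-a=\Theta_i,\qquad a+b=k,$$

and $S\langle a,b\rangle$ for its module. Then $\mathscr D\langle a,b\rangle=\langle b-h,a\rangle$. For $n\ge2$, the order given by oriented paths is the componentwise order.

In the twisted case a vertex has *type* $<$ if $i<m$, and type $>$ if $i>m$. A vertex in row $m$ has type $\mathrm D$ if $a\in\mathbb Z$, and type $\mathrm U$ if $b\in\mathbb Z$. A step from one vertex to another is *upper* if it goes from type $<$ or $\mathrm U$ to type $<$ or $\mathrm D$. It is *lower* if it goes from type $>$ or $\mathrm D$ to type $>$ or $\mathrm U$. The map $\mathscr D$ exchanges upper and lower steps.

**Definition 4.1.1.** A sequence of vertices $P_s=\langle a_s,b_s\rangle$ is a *snake* if $a_s<a_{s+1}$ and $b_s<b_{s+1}$ for all $s$. In the twisted case we also require each step $(P_s,P_{s+1})$ to be upper or lower. A snake is *prime* if $a_{s+1}\le b_s$ and $b_{s+1}\le a_s+h$ for all $s$.

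For a prime snake, $\mathbf Q$ and $\mathbf R$ are the concatenations of the following sequences $\mathbf Q_s$ and $\mathbf R_s$, for $1\le s<p$. A symbol $\langle a,b\rangle$ with $b-a\in\{0,h\}$ is omitted.

- In the untwisted case, $\mathbf Q_s=\langle a_{s+1},b_s\rangle$ and $\mathbf R_s=\langle a_s,b_{s+1}\rangle$.
- For an upper step the same formulas apply, unless $b_{s+1}-a_s>h/2$. In that case $\mathbf R_s$ is instead the pair $\big(\langle a_s,a_s+\frac h2\rangle,\langle b_{s+1}-\frac h2,b_{s+1}\rangle\big)$. Its first entry is omitted if $P_s$ is in row $m$, and its second if $P_{s+1}$ is.
- For a lower step, apply $\mathscr D$, form the two sequences, apply $\mathscr D^{-1}$, and exchange them.

### 4.2. Pairs of cuspidal modules

In the twisted case, write $V_k=S_{m,k}$ and $\rho_i=|\Theta_i-h/2|$.

**Proposition 4.2.1.**

1. *In the untwisted case, $\mathfrak d(S\langle a,b\rangle,S\langle a',b'\rangle)=1$ if $a<a'\le b<b'\le a+h$, or if this holds with the two vertices exchanged. Otherwise it is $0$. Moreover,*
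$$S\langle b,c\rangle\nabla S\langle a,b\rangle\cong S\langle a,c\rangle\qquad(a<b<c<a+h).$$
2. *In the twisted case, $\mathfrak d(V_k,V_l)=1$ if $k-l$ is odd and $|k-l|\le h$. Otherwise it is $0$. For $i\ne m$ we have*
$$S_{i,k}\cong V_{k+\rho_i}\nabla V_{k-\rho_i},$$
*and $S_{i,k}$ commutes with $V_l$ unless $|k-l|\in\rho_i+2\mathbb Z_{>0}$.*

*Proof.* We first show that the assertions do not depend on $\mathcal D$ or $\mathfrak g$. In the numbering by $\mathbb Z$, each one either gives $\mathfrak d(S_k,S_l)$ for some $k\le l$, or says that $S_l\nabla S_k\cong S_j$ for some $k<j<l<k+\ell$. If $l\ge k+\ell$, then

$$\mathfrak d(S_k,S_l)=\mathfrak d(\mathscr DS_{k+\ell},S_l)=\delta_{k+\ell,l}.$$

Otherwise Proposition 2.2.1(3) reduces us to $1=k\le l\le\ell$. By Proposition 2.2.1(2), the assertion is then equivalent to one about quiver Hecke modules, in which $\mathcal D$ does not occur.

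We may therefore take the datum attached to the Q-datum $\xi$, with $\mathfrak g$ of type $A_n^{(1)}$ or $B_m^{(1)}$. Its cuspidal modules are fundamental modules ([KKOP2, Section 6], [FO]). In the normalization of [N, Remark 5.2.1], $S_{i,k}$ is $L(Y_{i,-k})$ in type $A$, and $L(Y_{\min(i,2m-i),-2k})$ in type $B$.

The denominator formulas of [DO] and [O] have only simple zeros. They say that $\mathfrak d(L(Y_{i,r}),L(Y_{j,r'}))$ is $1$ for the following values of $|r-r'|$, and $0$ otherwise.

| Case | Values | Range |
|---|---|---|
| $A_n^{(1)}$ | $\lvert i-j\rvert+2s$ | $1\le s\le\min(i,j,h-i,h-j)$ |
| $B_m^{(1)}$, $i=j=m$ | $4s-2$ | $1\le s\le m$ |
| $B_m^{(1)}$, $i<j=m$ | $2m-2i-1+4s$ | $1\le s\le i$ |

These give the assertions on $\mathfrak d$.

Dorey's rule ([CP]; see also [O]) realizes $L(Y_{i+j,r})$ in type $A$ as a quotient of a tensor product of $L(Y_{i,r+j})$ and $L(Y_{j,r-i})$. In type $B$, for $i<m$, it realizes $L(Y_{i,r})$ as a quotient of a tensor product of the two modules $L(Y_{m,r\pm(2m-2i-1)})$. The order of the factors must be the one stated, because the product in the opposite order is generated by its highest weight vector [K]. ∎

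These relations are preserved by taking mirror images together with $k\mapsto-k$, that is, $\langle a,b\rangle\mapsto\langle-b,-a\rangle$.

## 5. The untwisted case

### 5.1. Ladders

Set $S\langle a,a\rangle=S\langle a,a+h\rangle=\mathbf 1$. The formula for $\mathfrak d$ in Proposition 4.2.1(1) remains true. The formula for $S\langle a,c\rangle$ now holds for $a\le b\le c\le a+h$, by Proposition 2.1.2(2).

Borrowing a term from [LM], we call a sequence of integer pairs $\langle a_s,b_s\rangle$ a *ladder* if $0\le b_s-a_s\le h$ and both coordinates strictly increase. Thus a ladder is a snake in which trivial entries are allowed. Its modules $L_s=S\langle a_s,b_s\rangle$ form an unmixed sequence, because $\mathfrak d(S\langle b-h,a\rangle,S\langle a',b'\rangle)\ne0$ forces $a'\le a$.

**Lemma 5.1.1.** *For a ladder of length $p$, let $X=S\langle a,b\rangle$ with $a\le a_1$ and $b\le b_1$. Then $\mathfrak d(X,M[1,p])\le1$. If $a=a_1$ or $b=b_1$, then $X$ commutes with $M[1,p]$.*

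*Proof.* First let $a=a_1$, and use induction on $p$. If $p=1$ or $b<a_2$, then $X$ commutes with every $L_s$. Otherwise

$$X\cong S\langle a_2,b\rangle\nabla W,\qquad W=S\langle a_1,a_2\rangle .$$

The first factor commutes with $L_1$, and with $M[2,p]$ by induction. The module $W$ commutes with $L_s$ for $s\ne2$. It therefore suffices to show that $W$ commutes with $L_1\nabla L_2$ when $\mathfrak d(W,L_2)=1$.

In that case $b_2\le a_1+h$. Hence $\mathfrak d(L_1,L_2)=1$, and $L_2\nabla W\cong S\langle a_1,b_2\rangle$ commutes with $L_1$. Lemma 3.1.1, applied to $(L_1,L_2,W)$, gives the claim.

The case $b=b_1$ follows by applying $\mathscr D^{-1}$, which sends $\langle a,b\rangle$ to $\langle b,a+h\rangle$.

In general, if $b<a_1$ then $X$ commutes with every $L_s$. Otherwise $X\cong S\langle a_1,b\rangle\nabla S\langle a,a_1\rangle$. The first factor commutes with $M[1,p]$, as just shown. The second commutes with $L_2,\dots,L_p$ and has $\mathfrak d\le1$ with $L_1$. ∎

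### 5.2. Proof of Theorem B for untwisted height functions

By Lemma 5.1.1 and its mirror image, every ladder gives an admissible sequence. So its head is real, which proves (1). For a prime snake we have $\mathfrak d(L_s,L_{s+1})=1$, and the sequence is linked by Lemma 3.2.1(2). Proposition 3.2.2 proves (2).

For (3) we must identify the first term in Theorem 3.3.1. Put $Q_s=S\langle a_{s+1},b_s\rangle$ and $R_s=S\langle a_s,b_{s+1}\rangle$. These commute, and the composite

$$L_{s+1}\otimes L_s\hookrightarrow Q_s\otimes S\langle b_s,b_{s+1}\rangle\otimes L_s\twoheadrightarrow Q_s\otimes R_s$$

is nonzero by Proposition 2.1.3(1). Hence $K_s\cong Q_s\otimes R_s$.

Both $(Q_s)$ and $(R_s)$ come from ladders. The module $Q_s$ has the same first coordinate as $R_{s+1}$ and a smaller second one. The module $R_s$ has the same second coordinate as $Q_{s+1}$ and a smaller first one. So Lemma 5.1.1 gives the commutations required in Lemma 3.3.2, and the first term is $\mathbb S(\mathbf Q)\otimes\mathbb S(\mathbf R)$. ∎

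## 6. The twisted case

### 6.1. Alternating words

A *letter* is an element of $\frac12+\mathbb Z$. Call a word $\mathbf t=(t_1,\dots,t_r)$ *alternating* if each $t_j-t_{j+1}$ is an odd integer at most $h$, and $t_j<t_{j+2}$ for all $j$.

For such a word, $(V_{t_1},\dots,V_{t_r})$ is unmixed. Indeed, $\mathscr DV_t=V_{t-h}$ and $h$ is odd, so $\mathfrak d(\mathscr DV_t,V_u)\ne0$ forces $t-u\in2\mathbb Z_{\ge0}$. Thus

$$V(\mathbf t)=\operatorname{hd}(V_{t_1}\otimes\cdots\otimes V_{t_r})$$

is simple. If $\mathbf t$ is cut into consecutive blocks $\mathbf t_j$, then $V(\mathbf t)$ is also the head of $\bigotimes_jV(\mathbf t_j)$.

**Lemma 6.1.1.** *Let $\mathbf t=(t_1,\dots,t_r)$ be alternating.*

1. *$V_u$ commutes with $V(\mathbf t)$ if $u\in t_1-2\mathbb Z_{>0}$ or $u\in t_r+2\mathbb Z_{>0}$.*
2. *If $\mathbf t$ is cut into blocks $\mathbf t_j$ of length at most two, the sequence $(V(\mathbf t_j))_j$ is admissible. In particular, $V(\mathbf t)$ is real and commutes with $V_u$ for every letter $u$ of $\mathbf t$.*

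*Proof.* (1) The case $r=1$ is part of Proposition 4.2.1(2). Let $r=2$. If $t_1>t_2$, then $V(\mathbf t)$ is either $\mathbf 1$ or a module $S_{i,k}$ with $(t_1,t_2)=(k+\rho_i,k-\rho_i)$, and the same proposition applies.

Suppose that $t_1<t_2$. By mirror symmetry we may take $u\in t_1-2\mathbb Z_{>0}$. We may also assume that $\mathfrak d(V_u,V_{t_2})=1$, since otherwise $V_u$ commutes with both factors. Then $u<t_1<t_2\le u+h$, so $\mathfrak d(V_{t_1},V_{t_2})=1$. By the case already treated, $V_{t_1}$ commutes with $V(t_2,u)$. Now apply Lemma 3.1.1 to $(V_{t_1},V_{t_2},V_u)$.

For general $r$, cut $\mathbf t$ into pairs and at most one single letter. Start from the left if $u\in t_1-2\mathbb Z_{>0}$, and from the right otherwise. Then $V_u$ commutes with the module of every block.

(2) The modules $V(\mathbf t_j)$ are real by Proposition 2.1.2(4), and they form an unmixed sequence. By mirror symmetry it suffices to show that $\mathfrak d(V(\mathbf w),V(\mathbf v))\le1$ whenever $\mathbf w\mathbf v$ is alternating and $\mathbf w=(x)$ or $(u,x)$. Write $\mathbf v=(y)\mathbf v'$. By (1), $V_u$ commutes with $V(\mathbf v)$, and $V_x$ commutes with $V(\mathbf v')$. Hence

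$$\mathfrak d(V(\mathbf w),V(\mathbf v))\le\mathfrak d(V_x,V_y)\le1 .$$

The last assertion is Lemma 3.2.1(1) for blocks of length one. ∎

### 6.2. Proof of Theorem B for twisted height functions

The letters fall into two classes modulo $2$, which we name

$$A_a=2a+h/2,\qquad B_b=2b-h/2\qquad(a,b\in\mathbb Z).$$

A symbol $A_a$ or $B_b$ with a non-integral index is to be deleted from any word. A word is alternating exactly when:

- the two classes alternate, and the indices strictly increase within each class;
- $a\le b$ for each adjacent pair $A_aB_b$, and $b\le a+h$ for each adjacent pair $B_bA_a$.

Attach to a vertex $P=\langle a,b\rangle$ the word $\mathbf w(P)=A_aB_b$, $B_bA_a$, $A_a$ or $B_b$, according as its type is $<$, $>$, $\mathrm D$ or $\mathrm U$. Proposition 4.2.1(2) says that $S_P\cong V(\mathbf w(P))$. Applying $\mathscr D$ subtracts $h$ from every letter and exchanges the two classes.

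*Reality.* Let $\mathbf P$ be a snake, and put $L_s=S_{P_s}$. At an upper step, $\mathbf w(P_s)$ ends with $x=B_{b_s}$ and $\mathbf w(P_{s+1})$ begins with $y=A_{a_{s+1}}$. Since $b_s-a_{s+1}<b_s-a_s\le h/2$, we have

$$y-x=h-2(b_s-a_{s+1})>0 .$$

If $\mathbf P$ is prime, then also $y-x\le h$. Applying $\mathscr D$ gives the same inequalities for the adjacent letters $x,y$ at a lower step. Thus $\mathbf w(P_1)\cdots\mathbf w(P_p)$ is alternating, and $(L_s)$ is admissible by Lemma 6.1.1(2). This proves (1).

*Primeness and the modules $K_s$.* From now on $\mathbf P$ is prime. Define

$$(\mathbf q_s,\mathbf r_s)=\begin{cases}(A_{a_{s+1}}B_{b_s},\ A_{a_s}B_{b_{s+1}})&\text{if step $s$ is upper},\\ (B_{b_s}A_{a_{s+1}},\ B_{b_{s+1}}A_{a_s})&\text{if step $s$ is lower}.\end{cases}$$

Applying $\mathscr D$ to $\mathbf P$ exchanges these two words and subtracts $h$ from their letters.

Write $\mathbf w(P_s)=(u,x)$ and $\mathbf w(P_{s+1})=(y,v)$. If $u$ or $v$ is absent, read its module as $\mathbf 1$. Then $\mathbf q_s$ and $\mathbf r_s$ are $(y,x)$ and $(u,v)$ in some order. Since $0<y-x\le h$, Lemma 3.1.2(1) gives

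$$1=\mathfrak d(V_x,V_y)\le\mathfrak d(L_s,V_y)\le\mathfrak d(L_s,L_{s+1})\le1 .$$

So $(L_s)$ is linked, and Proposition 3.2.2 proves (2).

Apply Lemma 3.1.2(3) to $(L_s,V_y,V_v)$, and then Lemma 3.1.2(2) to $(V_u,V_x,V_y)$. This gives

$$K_s\cong(V_y\nabla L_s)\nabla V_v\cong\big(V_u\nabla V(y,x)\big)\nabla V_v .$$

By Lemma 6.1.1(1), $V(y,x)$ commutes with $V_u$ and $V_v$. Hence

$$K_s\cong V(y,x)\otimes(V_u\nabla V_v)\cong V(\mathbf q_s)\otimes V(\mathbf r_s).$$

*The words $\mathbf q=\mathbf q_1\cdots\mathbf q_{p-1}$ and $\mathbf r=\mathbf r_1\cdots\mathbf r_{p-1}$ are alternating.* Before deletion, two symbols of the same class are adjacent only where an upper and a lower step meet. This happens exactly at the vertices $P_s$ of row $m$ with $1<s<p$. The adjacent pairs there are as follows.

| Type of $P_s$ | In $\mathbf q$ | In $\mathbf r$ | Deleted symbol |
|---|---|---|---|
| $\mathrm D$ | $B_{b_{s-1}}B_{b_s}$ | $B_{b_s}B_{b_{s+1}}$ | $B_{b_s}$ |
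| $\mathrm U$ | $A_{a_s}A_{a_{s+1}}$ | $A_{a_{s-1}}A_{a_s}$ | $A_{a_s}$ |

Exactly one symbol of each pair is deleted. Any other deleted symbol comes from $P_1$ or $P_p$ and stands at an end of the word. So the classes alternate. The two indices $a,b$ of each block satisfy $a\le b\le a+h$ by primeness, and both strictly increase with $s$. This gives the remaining conditions.

The words of the vertices of $\mathbf Q_s$ concatenate to $\mathbf q_s$, unless $\mathbf q_s$ has the form $(t,t-h)$. In that case $\mathbf Q_s$ is empty and $V(\mathbf q_s)\cong\mathbf 1$. The same holds for $\mathbf R_s$ and $\mathbf r_s$. Therefore $\mathbb S(\mathbf Q)\cong V(\mathbf q)$ and $\mathbb S(\mathbf R)\cong V(\mathbf r)$.

*The first term.* Fix $s\le p-2$, and put $\mathbf q'=\mathbf q_{s+1}\cdots\mathbf q_{p-1}$ and $\mathbf r'=\mathbf r_{s+1}\cdots\mathbf r_{p-1}$. By Theorem 3.3.1 and Lemma 3.3.2, it remains to show that

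$$\mathfrak d(V(\mathbf r_s),V(\mathbf q'))=0=\mathfrak d(V(\mathbf q_s),V(\mathbf r')).$$

Applying $\mathscr D$ if necessary, we assume that step $s$ is upper. Then $\mathbf q_s=(y,x)$ with $y=A_{a_{s+1}}$ and $x=B_{b_s}$.

The word $\mathbf q'$ is empty or begins with some $A_a$, where $a>a_s$. It contains $B_{b_{s+1}}$ unless that symbol is deleted. By Lemma 6.1.1, $V(\mathbf q')$ commutes with the module of each letter of $\mathbf r_s$. This gives the first equality.

The word $\mathbf r'$ contains $y$, so $V_y$ commutes with $V(\mathbf r')$. If step $s+1$ is lower, then $\mathbf r'$ begins with $B_{b_{s+2}}$. So $V_x$ also commutes with $V(\mathbf r')$, and the second equality follows.

If step $s+1$ is upper, then $\mathbf r'$ begins with $y$, and $(x)\mathbf r'$ is alternating. Lemmas 3.1.2(1) and 6.1.1(2) give $\mathfrak d(V_x,V(\mathbf r'))=1$. Since $y$ is a letter of $(x)\mathbf r'$, the module $V_y$ commutes with $V_x\nabla V(\mathbf r')$. Lemma 3.1.1, applied to $(V_y,V_x,V(\mathbf r'))$, now shows that $V(y,x)$ commutes with $V(\mathbf r')$. This proves (3). ∎

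**Example 6.2.1.** Take $n=3$ and $\mathbf P=((3,2),(2,\frac92),(2,\frac{11}2))$, as in the last example of [N]. Its word is $(\frac52,\frac32,\frac92,\frac{11}2)$. We find $\mathbf q=(\frac52,\frac{11}2,\frac92)$ and $\mathbf r=(\frac92,\frac32)$. Thus $V(\mathbf r)\cong\mathbf 1$, and the first term is $S_{2,5/2}\nabla S_{1,5}$, in agreement with [N].
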